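\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\bE}{\overline E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Convexity of Stationary Crystals of Large and Small Volume in Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A crystal in an external potential is in equilibrium when its anisotropic mean curvature plus the potential is constant on its boundary. Almgren asked whether a convex potential forces the energy minimizing crystal to be convex, and this is known for large and for small volumes. We prove convexity and uniqueness in both regimes for all equilibria, stable or not, in every dimension and for every smooth elliptic surface tension. For large volumes the potential is an arbitrary coercive convex function. For small volumes we assume that its minimum is nondegenerate, and we show that the bubbling allowed by earlier compactness theorems does not occur. The proofs combine an inradius estimate, valid at every volume, with a two-point maximum principle.
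\end{abstract}

\maketitle

\section{Introduction}

Given a surface tension $\Phi$ and a potential $g:\R^n\to\R$, $n\ge2$, the free energy of a crystal occupying a set $E\subset \R^n$ is
\[
\mathcal F(E)=P_\Phi(E)+\int_E g,\qquad P_\Phi(E)=\int_{\partial E}\Phi(\nu),
\]
where $\nu$ is the outer unit normal. Throughout, $\Phi$ is positively one-homogeneous, positive and smooth away from the origin, and $D^2\Phi(\nu)$ is positive definite on $\nu^\perp$. We do not assume that $\Phi$ is even. The case $\Phi(\nu)=|\nu|$ describes a liquid drop.

\begin{defn}
A nonempty bounded open set $E$ with $C^2$ boundary is \emph{stationary}, with multiplier $\mu\in\R$, if its anisotropic mean curvature $H$ satisfies
\begin{equation}\label{EL}
H+g=\mu\quad\text{on }\partial E.
\end{equation}
\end{defn}

These are the regular critical points of $\mathcal F$ under a volume constraint. They are allowed to be disconnected and to have any topology.

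A question attributed to Almgren asks whether the minimizers of $\mathcal F$ of given volume are convex when $g$ is convex. In the plane it was answered by McCann \cite{McCann} and by De Philippis and Goldman \cite{DG}. In higher dimensions, Figalli and Maggi \cite{FM} proved convexity for small volumes. For large volumes convexity follows from the work of Caselles and Chambolle \cite{CC}; see \cite{DG} and the recent paper \cite{Large}. All of these arguments use minimality or stability.

For stationary sets the situation is quite different. When $g$ is constant, the theorem of Alexandrov and its anisotropic version \cite{HLMG} show that every component is a Wulff shape. However, connected hypersurfaces whose mean curvature is only \emph{almost} constant can look like many spheres joined by small necks. Ciraolo and Maggi \cite{CM} proved that a small stationary drop with bounded isoperimetric ratio is close to an array of tangent balls, and they reduced the array to one ball for local minimizers. Anisotropic versions of this bubbling theorem were obtained in \cite{DMMN,Santilli}. These results leave open whether the arrays really occur in a convex potential. They also do not apply to foams made of a very large number of very small bubbles, along which $H$ need not be close to a constant and which could have any total volume.

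In this paper we exclude these configurations for large and for small volumes. For small volumes we need a condition at the minimum of $g$.

\begin{defn}\label{nondeg}
A convex function $g$ has a \emph{nondegenerate minimum} at $x_0$ if, for some $p\ge1$,
\[
g_0(y)=\lim_{r\to0^+}\frac{g(x_0+ry)-g(x_0)}{r^p}
\]
exists for all $y$ and is the $p$-th power of the gauge of a strictly convex body containing the origin in its interior.
\end{defn}

This holds with $p=2$ if $g$ is $C^2$ near its minimum point $x_0$ and $D^2g(x_0)>0$. It also holds for $g=|x|^p$ with $p\ge1$.

\begin{thm}\label{main}
Let $g:\R^n\to\R$ be convex and coercive.
\begin{enumerate}
\item There is $V_1=V_1(\Phi,g)$ such that every stationary set of volume at least $V_1$ is convex. Any two such sets are nested, so there is at most one of each volume.
\item If $g$ has a nondegenerate minimum, there is $V_0=V_0(\Phi,g)>0$ such that every stationary set of volume at most $V_0$ is convex. If $g$ is $C^2$ near its minimum point, with positive definite Hessian there, then $V_0$ can be chosen so that there is at most one stationary set of each such volume.
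\end{enumerate}
\end{thm}

No bound on the energy, the Morse index or the number of components is assumed. To our knowledge both statements are new even for $\Phi(\nu)=|\nu|$ when $n\geq 3$. Wherever uniqueness holds and the minimizer of $\mathcal F$ has $C^2$ boundary, the minimizer is therefore the only equilibrium.

Some hypothesis is needed in (2). If $g$ is constant on a ball, then any union of small congruent Wulff shapes with disjoint closures inside that ball is stationary. We do not know whether strict convexity of $g$ would suffice. We also do not settle the question for intermediate volumes.

\subsection{Inscribed Wulff shapes and the maximum principle}

Let
\[
W=\{z\in\R^n: z\cdot\nu\le\Phi(\nu)\text{ for all }\nu\}
\]
be the Wulff shape. The \emph{inradius} $R$ of $E$ is the largest $r$ such that $\bE$ contains a translate of $rW$.

Convexity of stable solutions can be proved with the two-point function $\langle\nu(x),y-x\rangle$ of De Philippis and Goldman \cite{DG}, which is a subsolution of the Jacobi equation. For a general stationary set the Jacobi operator has no maximum principle, so this function gives no information by itself. We will see that the maximum principle is restored once $E$ contains a sufficiently large Wulff shape. The main point is to produce one, and this is done by the following estimate.

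\begin{thm}\label{inradius}
Let $g$ be convex and let $E$ be a stationary set with inradius $R$. Then, for every $c\in\R^n$,
\[
\frac1{|E|}\int_E g\le\max_{c+nRW}g .
\]
\end{thm}

Thus a stationary set cannot spread through the potential well on a scale much larger than its largest bubble. The proof sweeps out $E$ by normal segments, as in the proof of Alexandrov's theorem by Montiel and Ros \cite{MR} and its anisotropic form \cite{HLMG}. We weight the segments by the concave function $\mu-g$. The resulting error is absorbed by the potential term in the dilation identity, so no smallness assumption is needed.

\subsection{Overview of the paper}

In Section \ref{sec-prelim} we collect comparison results for Wulff shapes and convex hulls. In Section \ref{sec-inradius} we prove an exact identity for stationary sets and deduce Theorem \ref{inradius} with a remainder term. In Section \ref{sec-large} we apply the maximum principle and prove Theorem \ref{main}(1).

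Section \ref{sec-small} treats small volumes. The remainder term shows that a rescaled stationary set is close to a finite union of Wulff shapes. The first-order term of the identity then forces each of their centers to minimize a strictly convex function, so there is only one. This step resembles the exclusion of multi-bubble solutions in convex domains by Grossi and Takahashi \cite{GT}. Finally, we need to know that a stationary set which is uniformly close to one Wulff shape is convex. This is postponed to Section \ref{sec-rigidity}.

\section{Wulff shapes and their comparison geometry}\label{sec-prelim}

\subsection{Notation}

We set $N=n-1$ and write $\|y\|=\min\{t\ge0:y\in tW\}$. The body $W$ is smooth and strictly convex, and its support function is $\Phi$. Surface integrals are taken with respect to $\HH^N$.

Let $E$ be stationary for a convex potential $g$ and let $\Sigma=\partial E$. We write
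\[
\theta=\mu-g.
\]
This is a concave function on $\R^n$, and $H=\theta$ on $\Sigma$. At $x\in\Sigma$ let $h$ be the second fundamental form, which is nonnegative for convex sets. Set
\[
z=D\Phi(\nu)\in\partial W,\qquad A=D^2\Phi(\nu)|_{\nu^\perp}.
\]
Then $z\cdot\nu=\Phi(\nu)$. The map $dz=Ah$ has real eigenvalues $\kappa_1,\dots,\kappa_N$, and $H=\tr(Ah)=\sum\kappa_i$.

The boundary of $y+tW$ has second fundamental form $A^{-1}/t$. Hence, if $y+tW\subset\bE$ touches $\Sigma$ at $x$, then
\begin{equation}\label{touch}
y=x-tz(x),\qquad 1-t\kappa_i(x)\ge0 .
\end{equation}
Similarly, if $y-tW$ is disjoint from $E$ and touches $\Sigma$ at $x$, then $y=x+tz(x)$ and $1+t\kappa_i(x)\ge0$.

The first variations of $P_\Phi$ under translations and dilations give $\int_\Sigma H\nu=0$ and $\int_\Sigma H\,x\cdot\nu=NP_\Phi(E)$. Since $g$ is locally Lipschitz, \eqref{EL} and the divergence theorem turn these into
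\begin{equation}\label{pohozaev}
\int_E\nabla g=0,\qquad NP_\Phi(E)=\int_E\bigl(n\theta-y\cdot\nabla g\bigr)\,dy .
\end{equation}

\subsection{The convex hull}

The following lemma is a geometric form of the convex envelope argument of Alvarez, Lasry and Lions \cite{ALL}.

\begin{lem}\label{hull}
Let $K=\conv\bE$, let $y\in\partial K$, and let $\nu$ be an outer unit normal of $K$ at $y$. There is a $C^2$ hypersurface through $y$, contained in $K$ and orthogonal to $\nu$ at $y$, whose second fundamental form $\bar h$ at $y$ satisfies
\[
\bar h\ge0,\qquad \tr(A\bar h)\le\theta(y).
\]
In particular, $\theta\ge0$ on $K$.
\end{lem}

\begin{proof}
Write $y=\sum\lambda_jy_j$ as a convex combination of points of $\bE$ with $\lambda_j>0$. Each $y_j$ lies on the supporting hyperplane. So it is a point of $\Sigma$ with outer normal $\nu$ and second fundamental form $h_j\ge0$.

Parametrize $\Sigma$ near $y_j$ by $\xi\mapsto y_j+\xi-f_j(\xi)\nu$, with $\xi\in\nu^\perp$. The hypersurface $\xi\mapsto y+\xi-\sum\lambda_jf_j(\xi)\nu$ lies in $K$ and has $\bar h=\sum\lambda_jh_j$. By concavity,
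\[
0\le\tr(A\bar h)=\sum\lambda_j\theta(y_j)\le\theta(y).
\]
Thus $\theta\ge0$ on $\partial K$, and hence on $K$.
\end{proof}

\subsection{Normal coordinates}

For $y\in E$ and $x\in\Sigma$ define
\[
d(y)=\max\{t:y+tW\subset\bE\},\qquad \rho(x)=\max\{t:x-tz(x)+tW\subset\bE\}.
\]
We set $d=0$ outside $E$. Then $0<\rho\le R=\max d$, and
\begin{equation}\label{lip}
d(y)\ge d(c)-\|y-c\|\qquad\text{for all }c,y\in\R^n .
\end{equation}
For $0\le t\le\rho(x)$ put
\[
J(x,t)=\prod_{i=1}^N\bigl(1-t\kappa_i(x)\bigr).
\]

\begin{lem}\label{coordinates}
Almost every $y\in E$ can be written in exactly one way as $y=x-tz(x)$ with $x\in\Sigma$ and $0<t<\rho(x)$, and then $t=d(y)$. For bounded measurable $f$,
\begin{equation}\label{change}
\int_Ef=\int_\Sigma\Phi(\nu)\int_0^{\rho(x)}f\bigl(x-tz(x)\bigr)J(x,t)\,dt\,d\HH^N(x).
\end{equation}
Moreover, $J$ is nonincreasing in $t$, $0\le\rho\theta\le N$ on $\Sigma$, and $J\le(1-t\theta(x)/N)^N$.
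\end{lem}

\begin{proof}
By \eqref{touch}, every $y\in E$ equals $x-d(y)z(x)$ for some $x\in\Sigma$ with $d(y)\le\rho(x)$. The points $x-\rho(x)z(x)$ form a null set, being the image of a graph under a $C^1$ map.

Suppose that $y=x-tz(x)$ with $0<t<\rho(x)$. By strict convexity, $y+tW$ lies in the interior of $x-\rho z+\rho W$, apart from the point $x$. Hence $d(y)=t$ and $x$ is the only contact point. The map $(x,t)\mapsto x-tz(x)$ has Jacobian $\Phi(\nu)J$, which proves \eqref{change}.

The factors of $J$ are nonnegative by \eqref{touch}. This gives $\rho\theta\le N$, and the bound on $J$ is the arithmetic-geometric mean inequality. Finally, for $t<\rho$,
\[
\partial_t\log J=-\sum\frac{\kappa_i}{1-t\kappa_i}\le-\sum\kappa_i=-\theta(x),
\]
and $\theta(x)\ge0$ by Lemma \ref{hull}.
\end{proof}

We write $\pi(y)=x$ for the foot point of $y$. The \emph{defect} of $x\in\Sigma$ is
\[
\delta(x)=N-n\theta(x)\int_0^{\rho(x)}J(x,t)\,dt .
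\]
Integrating the bound on $J$, we find
\begin{equation}\label{defect}
\delta\ge N\Bigl(1-\frac{\rho\theta}{N}\Bigr)^n\ge0 .
\end{equation}

The same covering, used on both sides of $\Sigma$, gives a lower bound for the area density.

\begin{lem}\label{density}
If $|H|\le\Lambda$ on $\Sigma$, then $\HH^N(\Sigma\cap B_r(x_0))\ge cr^N$ for all $x_0\in\Sigma$ and $0<r\le1$, where $c=c(\Phi,\Lambda)>0$.
\end{lem}

\begin{proof}
Choose $C_0$ with $B_{1/C_0}\subset W\subset B_{C_0}$ and put $r'=r/(1+C_0^2)$. Let $y\in B_{r'}(x_0)\setminus\Sigma$. Enlarge $y+tW$ if $y\in E$, and $y-tW$ otherwise, until it first touches $\Sigma$. This happens at some $t\le C_0r'$ and at a point $x\in B_r(x_0)$.

Thus $y=x\mp tz(x)$ and $1\mp t\kappa_i(x)\ge0$. At such a pair $(x,t)$, the Jacobian of $(x,t)\mapsto x\mp tz(x)$ is at most $\Phi(\nu)(1+t\Lambda/N)^N\le C$. The area formula gives $|B_{r'}|\le Cr'\,\HH^N(\Sigma\cap B_r(x_0))$.
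\end{proof}

\section{The inradius estimate}\label{sec-inradius}

Since the origin is arbitrary, Theorem \ref{inradius} follows from \eqref{defect} and the second part of the next proposition.

\begin{prop}\label{key}
Every stationary set for a convex potential satisfies
\begin{equation}\label{identity}
\int_\Sigma\Phi(\nu)\,\delta+\int_Ey\cdot\nabla g(y)\,dy=n\int_E\bigl(g(\pi(y))-g(y)\bigr)\,dy
\end{equation}
and
\begin{equation}\label{estimate}
\int_\Sigma\Phi(\nu)\,\delta+\int_Eg\le|E|\max_{nRW}g .
\end{equation}
\end{prop}

\begin{proof}
In \eqref{pohozaev}, write $\theta(y)=\theta(\pi(y))+g(\pi(y))-g(y)$. By \eqref{change},
\[
NP_\Phi(E)-n\int_E\theta(\pi(y))\,dy=\int_\Sigma\Phi(\nu)\,\delta,
\]
and \eqref{identity} follows.

Next, put $y_s=x-sz(x)$. By \eqref{change}, for almost every $x$ the function $g$ is differentiable at $y_s$ for almost every $s\in(0,\rho(x))$. Since $z(x)\in W$,
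\[
g(x)-g(y_t)=\int_0^tz(x)\cdot\nabla g(y_s)\,ds\le\int_0^t\Phi(\nabla g(y_s))\,ds .
\]
Multiply by $J(x,t)$ and integrate over $t\in(0,\rho)$. As $J$ is nonincreasing, $\int_s^\rho J(x,t)\,dt\le R\,J(x,s)$. Integrating over $\Sigma$ and using \eqref{change} again, we obtain
\begin{equation}\label{gradient}
n\int_E\bigl(g(\pi(y))-g(y)\bigr)\,dy\le nR\int_E\Phi(\nabla g).
\end{equation}

At a point $y$ where $g$ is differentiable, choose $w\in nRW$ with $w\cdot\nabla g(y)=nR\,\Phi(\nabla g(y))$. Convexity gives $g(w)\ge g(y)+\nabla g(y)\cdot(w-y)$, and therefore
\[
nR\,\Phi(\nabla g(y))\le y\cdot\nabla g(y)-g(y)+\max_{nRW}g .
\]
We insert this into \eqref{gradient} and \eqref{identity}. The terms $y\cdot\nabla g$ cancel, which leaves \eqref{estimate}.
\end{proof}

\section{Stationary sets of large volume}\label{sec-large}

\subsection{The two-point maximum principle}

We compare a point of $\Sigma$ with a point on the boundary of a convex hull having the same normal. The argument is a sliding version of the concavity maximum principles of \cite{Korevaar,DG}, with an inscribed Wulff shape taking the place of stability.

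\begin{prop}\label{sliding}
Let $E$ and $E'$ be stationary for the same convex potential, with multipliers $\mu\ge\mu'$. Suppose that $\bE$ contains a Wulff shape $B=b+rW$ on which $\theta=\mu-g>N/r$. Then $\conv\overline{E'}\subset\bE$. In particular, $E$ is convex.
\end{prop}

\begin{proof}
After decreasing $r$ slightly we may assume that $B\subset E$. Put $K=\conv\overline{E'}$ and
\[
K_s=(1-s)B+sK,\qquad 0\le s\le1 .
\]
It suffices to show that $K_s\subset E$ for all $s<1$. If this fails, there is a first $s\in(0,1)$ at which $K_s$ meets $\Sigma$, and $K_s\subset\bE$. Write a contact point as
\[
x=(1-s)\beta+sy,\qquad\beta\in B,\quad y\in K,
\]
and let $\nu$ be the outer normal of $E$ at $x$.

The Wulff shape $(1-s)B+sy$ lies in $\bE$ and contains $x$, so its outer normal at $x$ is $\nu$. Every supporting hyperplane of $K_s$ at $x$ also supports this Wulff shape, and so has normal $\nu$. It follows that $\nu$ is an outer normal of $B$ at $\beta$ and of $K$ at $y$.

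Apply Lemma \ref{hull} to $E'$ at $y$. Write the resulting hypersurface and $\partial B$ as graphs over $\nu^\perp$, based at $y$ and $\beta$, and combine them with weights $s$ and $1-s$. This gives a hypersurface through $x$ which lies in $K_s\subset\bE$. Comparing second fundamental forms at $x$,
\[
h(x)\le(1-s)\frac{A^{-1}}{r}+s\bar h .
\]
We take the trace against $A$ and use $\tr(A\bar h)\le\mu'-g(y)\le\theta(y)$. Then
\[
\theta(x)\le(1-s)\frac Nr+s\theta(y)<(1-s)\theta(\beta)+s\theta(y),
\]
which contradicts the concavity of $\theta$.

Taking $E'=E$ shows that $\bE$ is convex, and hence so is its interior $E$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}

Normalize $g(0)=\min g=0$. If $|E|\ge2|\{g\le t\}|$, the mean of $g$ over $E$ is at least $t/2$. Hence this mean tends to infinity as $|E|\to\infty$, uniformly in $E$. By Theorem \ref{inradius} the same is true of $R$. It is also true of $\mu$, because $g\le\mu$ on $E$ by Lemma \ref{hull}. In particular we may assume $\mu\ge1$.

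Since $g$ is convex and coercive, there is $C_1$ such that $\|-y\|\le C_1(1+g(y))$ for all $y$. Let $b+RW\subset\bE$. Then $\|-b\|\le2C_1\mu$. Define
\[
\sigma=\min\Bigl\{\frac12,\frac{R}{4C_1\mu}\Bigr\},\qquad B=(1-\sigma)b+\frac R2W .
\]
As $\sigma\|-b\|\le R/2$, we have $B\subset b+RW\subset\bE$. As $\sigma\le1/2$, we also have $B\subset(1-\sigma)(b+RW)$. Now $\theta\ge0$ on $b+RW$ and $\theta(0)=\mu$, so concavity gives
\[
\theta\ge\sigma\mu=\min\Bigl\{\frac\mu2,\frac R{4C_1}\Bigr\}\quad\text{on }B .
\]
The right hand side exceeds $2N/R$ once $|E|\ge V_1(\Phi,g)$. Proposition \ref{sliding} then shows that $E$ is convex and contains every stationary set whose multiplier is at most $\mu$. Thus two stationary sets of volume at least $V_1$ are nested, and they coincide if their volumes agree. \qed

\section{Stationary sets of small volume}\label{sec-small}

We will use the following proposition, whose proof is given in Section \ref{sec-rigidity}.

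\begin{prop}\label{rigidity}
Let $E_k$ be stationary for convex potentials, and let $\theta_k$ be the corresponding concave functions. Suppose that $\theta_k\to N$ locally uniformly in $\R^n$ and that
\[
(1-\eta_k)W\subset\bE_k\subset(1+\eta_k)W,\qquad\eta_k\to0 .
\]
Then $E_k$ is convex for all large $k$.
\end{prop}

Let $g$ have a nondegenerate minimum at the origin, with $g(0)=0$. Consider any sequence of stationary sets whose volumes tend to zero. Their inradii $R_k$ also tend to zero. We dilate the $k$-th set by $1/R_k$ and call the result $E_k$. It has inradius one, and its mean curvature is
\[
\theta_k=\mu_k-\eps_kg_k,\qquad g_k(y)=R_k^{-p}g(R_ky),\qquad\eps_k=R_k^{p+1}\to0,
\]
for some constant $\mu_k$. By convexity, $g_k\to g_0$ locally uniformly, and $\nabla g_k\to\nabla g_0$ almost everywhere and locally boundedly. Moreover $g_k\ge0$, and $g_k(y)\ge c|y|$ for $|y|\ge1$. The constants $c,C>0$ below do not depend on $k$.

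\subsection{A priori bounds}

Let $G_k=\{x\in\Sigma_k:\delta_k(x)\le\sqrt{\eps_k}\}$.

\begin{lem}\label{bounds}
The sets $E_k$ are uniformly bounded and $\theta_k\to N$ locally uniformly. Furthermore,
\[
\HH^N(\Sigma_k\setminus G_k)\to0,\qquad\inf_{G_k}\rho_k\to1,\qquad\sup_{x\in\Sigma_k}\dist(x,G_k)\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{estimate},
\[
\int_{\Sigma_k}\Phi(\nu)\,\delta_k+\eps_k\int_{E_k}g_k\le C\eps_k|E_k| .
\]
Since $g_k$ grows at least linearly, half of the volume of $E_k$ lies in a fixed ball. Hence
\[
|E_k|\le C,\qquad\int_{E_k}g_k\le C,\qquad\HH^N(\Sigma_k\setminus G_k)\le C\sqrt{\eps_k}.
\]
The second bound shows that all Wulff shapes of radius at least $1/2$ contained in $\bE_k$ lie in a fixed ball.

An inscribed Wulff shape of radius one touches $\Sigma_k$ at a point where $\theta_k\le N$. Therefore $\mu_k\le N+C\eps_k$, and $0\le\theta_k\le N+C\eps_k$ on $\Sigma_k$. Lemma \ref{density} now shows that every point of $\Sigma_k$ is within distance $o(1)$ of $G_k$.

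By \eqref{defect}, $\rho_k\theta_k\to N$ uniformly on $G_k$. As $\rho_k\le1$ and $\theta_k\le\mu_k\le N+C\eps_k$, it follows that $\mu_k\to N$ and that $\rho_k\to1$ uniformly on $G_k$. In particular, every point of $G_k$ lies on an inscribed Wulff shape of radius at least $1/2$. So $G_k$, $\Sigma_k$ and $E_k$ are uniformly bounded.
\end{proof}

\subsection{The limit configuration}

The functions $d_k$ are uniformly Lipschitz by \eqref{lip}. After passing to a subsequence, $d_k\to d$ uniformly and $|E_k|\to V$. Let
\[
Z=\{d=1\},
\]
which is nonempty and compact. We identify the limit by measuring inner parallel sets, an idea also used by Julin and Niinikoski \cite{JN}.

\begin{lem}\label{limit}
The set $Z$ is finite, the Wulff shapes $c+W$ with $c\in Z$ have disjoint interiors, and $E_k\to Z+W$ in $L^1$. Moreover,
\[
d(y)=\max_{c\in Z}\bigl(1-\|y-c\|\bigr)_+,\qquad\sup_{y\in E_k}\dist(y,Z+W)\to0
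\]
whenever $Z$ is a single point, and the formula for $d$ holds in all cases.
\end{lem}

\begin{proof}
By \eqref{pohozaev}, $P_\Phi(E_k)\to nV$. For $0<t<1$, Lemma \ref{coordinates} gives
\[
|\{d_k>t\}|\le P_\Phi(E_k)\int_t^1(1-s)^N\,ds+o(1),
\]
and so
\begin{equation}\label{parallel}
|\{d>t\}|\le V(1-t)^n .
\end{equation}
By \eqref{lip}, $d\ge d_0:=\max_{c\in Z}(1-\|\cdot-c\|)_+$. For any finite subset of $Z$, the sets $c+(1-t)W$ are disjoint when $t$ is close to one. Thus \eqref{parallel} implies that $\#Z\cdot|W|\le V$.

For $x\in G_k$, the center $x-\rho_kz$ of the inscribed Wulff shape satisfies $d_k(x-\rho_kz)=\rho_k\to1$. So its distance from $Z$ tends to zero, uniformly in $x$. Hence $G_k$, together with all points of $E_k$ whose foot point is in $G_k$, lies within $o(1)$ of $Z+W$. By \eqref{change}, the rest of $E_k$ has volume at most $C\HH^N(\Sigma_k\setminus G_k)\to0$. Therefore
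\[
V\le|Z+W|\le\#Z\cdot|W|\le V .
\]
This proves the disjointness and the convergence in $L^1$. It also gives $|\{d_0>t\}|=V(1-t)^n$. By \eqref{parallel} and continuity, $d=d_0$.

Finally, Lemma \ref{bounds} shows that all of $\Sigma_k$ lies within $o(1)$ of $Z+W$. If $Z$ is a single point, then $Z+W$ is convex, and the same holds for $E_k\subset\conv\Sigma_k$.
\end{proof}

\subsection{There is only one bubble}

Define
\[
\Gamma(c)=\int_{c+W}g_0 .
\]
This function is $C^1$, convex and coercive, and $\nabla\Gamma(c)=\int_{c+W}\nabla g_0$. It is in fact strictly convex. Indeed, $g_0$ is strictly convex along every line that misses the origin, and for a given direction almost every line has this property.

\begin{lem}\label{one}
The set $Z$ consists of the unique minimum point $\bar c$ of $\Gamma$.
\end{lem}

\begin{proof}
Let $c\in Z$ and let $y\ne c$ be an interior point of $c+W$. Any limit point of the foot points $\pi_k(y)$ lies in $y+d(y)W$ and in $\{d=0\}$. By Lemma \ref{limit}, $d(y)=1-\|y-c\|$, so the only such point is
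\[
\pi_0(y)=c+\frac{y-c}{\|y-c\|}.
\]
Apply \eqref{identity} to $E_k$, discard the nonnegative defect term, and divide by $\eps_k$. Dominated convergence gives
\begin{equation}\label{limitidentity}
\sum_{c\in Z}\int_{c+W}y\cdot\nabla g_0\,dy\le\sum_{c\in Z}n\int_{c+W}\bigl(g_0(\pi_0(y))-g_0(y)\bigr)\,dy .
\end{equation}
By polar coordinates centered at $c$ and the divergence theorem,
\[
n\int_{c+W}g_0(\pi_0(y))\,dy=\int_{c+\partial W}g_0\,(x-c)\cdot\nu=\int_{c+W}\bigl(ng_0+(y-c)\cdot\nabla g_0\bigr)\,dy .
\]
Thus \eqref{limitidentity} says that $\sum_{c\in Z}c\cdot\nabla\Gamma(c)\le0$. The first identity in \eqref{pohozaev} passes to the limit and gives $\sum_{c\in Z}\nabla\Gamma(c)=0$. By convexity,
\[
\sum_{c\in Z}\bigl(\Gamma(c)-\Gamma(\bar c)\bigr)\le\sum_{c\in Z}(c-\bar c)\cdot\nabla\Gamma(c)\le0 .
\]
Hence every point of $Z$ equals $\bar c$.
\end{proof}

\begin{proof}[Proof of convexity in Theorem \ref{main}(2)]
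Suppose that there are nonconvex stationary sets with volumes tending to zero, and rescale them as above. Along a subsequence $d_k(\bar c)\to1$, so Lemmas \ref{limit} and \ref{one} give
\[
(1-o(1))W\subset\bE_k-\bar c\subset(1+o(1))W .
\]
By Proposition \ref{rigidity}, $E_k$ is convex for large $k$. This is a contradiction.
\end{proof}

\subsection{Uniqueness}

Now assume that $g$ is $C^2$ near the origin and that $D^2g(0)>0$. We use the classical description of the kernel of the linearized Minkowski problem (see \cite{CY}): if $\psi$ is one-homogeneous and $\tr(A^{-1}D^2\psi)=0$ on the unit sphere, then $\psi$ is linear.

\begin{proof}[Proof of uniqueness in Theorem \ref{main}(2)]
Suppose that there are pairs of distinct stationary sets with equal volumes tending to zero. Dilate each pair to volume $|W|$ and call the resulting sets $E_k,E_k'$. By the preceding results they are convex and converge to $\bar c+W$. Their mean curvatures are $\mu_k-\eps_kg_k$ and $\mu_k'-\eps_kg_k$, where $\eps_k\to0$, $\mu_k,\mu_k'\to N$, and $cI\le D^2g_k\le CI$ on a fixed large ball.

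Choose $c_k,c_k'$ so that $E_k-c_k$ and $E_k'-c_k'$ have the same barycenter as $W$. Write their boundaries as radial graphs $(1+u_k(\omega))\omega$ and $(1+u_k'(\omega))\omega$ over $\omega\in\partial W$. Convexity and the bound on $H$ give uniform curvature bounds. By Schauder estimates, $u_k,u_k'\to0$ in $C^{2,\alpha}$.

Put $\varphi_k=u_k'-u_k$ and $a_k=c_k'-c_k$. Subtracting the two equations, we obtain
\[
L_k\varphi_k=\mu_k'-\mu_k+O\bigl(\eps_k|a_k|+\eps_k\|\varphi_k\|_\infty\bigr).
\]
Here $L_k$ is a linear elliptic operator whose coefficients converge uniformly to those of the linearized mean curvature operator of $W$. If we regard $\Phi\varphi$ as a one-homogeneous function of the normal, this limit operator is $L\varphi=-\tr(A^{-1}D^2(\Phi\varphi))$. The conditions on the volume and the barycenter give
\[
\Bigl|\int_{\partial W}\Phi\varphi_k\Bigr|+\Bigl|\int_{\partial W}\Phi\varphi_k\,\omega\Bigr|=o(\|\varphi_k\|_\infty).
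\]

We claim that $\|\varphi_k\|_\infty\le C\eps_k|a_k|$. If not, pass to a subsequence on which $\eps_k|a_k|=o(\|\varphi_k\|_\infty)$, and divide by $\|\varphi_k\|_\infty+|\mu_k'-\mu_k|$. The $W^{2,q}$ estimates yield a limit $(\varphi,\lambda)\ne(0,0)$ with
\[
L\varphi=\lambda,\qquad\int_{\partial W}\Phi\varphi=0,\qquad\int_{\partial W}\Phi\varphi\,\omega=0 .
\]
Since $L1=-N$, we have $\Phi\varphi=-\lambda\Phi/N+v\cdot\nu$ for some $v\in\R^n$. The first integral condition gives $\lambda=0$, and the second gives $|W|v=0$. This contradiction proves the claim.

By \eqref{pohozaev},
\[
0=\int_{E_k'}\nabla g_k-\int_{E_k}\nabla g_k=\int_{E_k}\bigl(\nabla g_k(y+a_k)-\nabla g_k(y)\bigr)\,dy+O(\|\varphi_k\|_\infty).
\]
Taking the inner product with $a_k$ gives $c|a_k|^2\le C\eps_k|a_k|^2$. Thus $a_k=0$ and $\varphi_k=0$ for large $k$, so $E_k=E_k'$. This contradiction completes the proof.
\end{proof}

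\section{Proof of Proposition \ref{rigidity}}\label{sec-rigidity}

We drop the index $k$ and put $K=\conv\bE$. Since $\theta$ is concave and tends to a constant, $\nabla\theta\to0$ locally uniformly. We first show that the part of $\Sigma$ not on $\partial K$ has small area. We then show that it has a definite area unless it is empty.

\subsection{The contact set}

\begin{lem}\label{contact}
We have $\HH^N(\Sigma\setminus\partial K)\to0$.
\end{lem}

\begin{proof}
By \eqref{pohozaev}, $P_\Phi(E)\to n|W|=P_\Phi(W)$. On $\Sigma\cap\partial K$ all the $\kappa_i$ are nonnegative, and $z$ maps this set onto $\partial W$. The area formula gives
\[
P_\Phi(W)\le\int_{\Sigma\cap\partial K}\Phi(\nu)\prod\kappa_i\le\int_{\Sigma\cap\partial K}\Phi(\nu)\Bigl(\frac\theta N\Bigr)^N=(1+o(1))\int_{\Sigma\cap\partial K}\Phi(\nu),
\]
and the lemma follows.
\end{proof}

\subsection{The convex hull as a graph}

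Suppose that $\Sigma\not\subset\partial K$ along a subsequence, and let
\[
U=\max_{x\in\Sigma}\dist(x,\partial K)>0
\]
be attained at $x_0$. Note that $U\to0$. Choose Euclidean coordinates $(\xi,t)\in\R^N\times\R$ centered at a point of $\partial K$ nearest to $x_0$, with $x_0=(0,-U)$.

The convex bodies $K$ converge to the smooth body $W$. Hence there is $r_0=r_0(W)>0$ such that, for large $k$, in the cylinder $Q=\{|\xi|<2r_0,\ |t|<4r_0\}$ we have
\[
K\cap Q=\{t\le\psi(\xi)\}\cap Q,\qquad\psi\text{ concave},\qquad\psi(0)=0,\qquad|\nabla\psi|\le1,
\]
and $Q\cap\{t\le-3r_0\}\subset E$.

The anisotropic mean curvature of a subgraph $\{t<f(\xi)\}$ is $-\tr(M(\nabla f)D^2f)$, where $M(q)=D_q^2[\Phi(-q,1)]$. For $|q|\le2$ the matrix $M(q)$ is uniformly positive definite and Lipschitz in $q$.

\begin{lem}\label{graph}
The function $\psi$ is $C^{1,1}$, with $-CI\le D^2\psi\le0$, and almost everywhere
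\[
-\tr\bigl(M(\nabla\psi)D^2\psi\bigr)\le\theta(\xi,\psi(\xi)).
\]
\end{lem}

\begin{proof}
By Lemma \ref{hull}, at each point $\psi$ is touched from below by a $C^2$ function whose Hessian at that point is nonpositive and which satisfies the displayed inequality there. This Hessian is therefore at least $-CI$.

It follows that $\psi+C|\xi|^2$ is convex. Otherwise, its restriction to some segment, minus an affine function, would have an interior maximum. This is impossible at a point where it is touched from below by a function with positive second derivative. Since $\psi$ is also concave, it is $C^{1,1}$. Wherever $\psi$ is twice differentiable, its Hessian dominates that of the touching function, which gives the inequality.
\end{proof}

\subsection{The measure estimate}

We now slide paraboloids against the difference between $\partial K$ and $\Sigma$, as in Savin's form of the Alexandrov--Bakelman--Pucci estimate \cite{Savin}.

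For $x=(\xi,t)\in\Sigma\cap Q$ with $|\xi|\le r_0$, put $w(x)=\psi(\xi)-t$. Then $0\le w\le2U$ and $w(x_0)=U$. Let $\lambda=8U/r_0^2$. For each $a\in\R^N$ with $|a|\le r_0/4$, consider
\[
m_a=\max\bigl\{w(x)-\lambda|\xi-a|^2: x=(\xi,t)\in\Sigma\cap Q,\ |\xi|\le r_0\bigr\}.
\]
Evaluating at $x_0$ gives $m_a\ge U/2$. On $|\xi|=r_0$ the function being maximized is at most $2U-9U/2<0$. So every maximum point has $|\xi|<r_0$ and $w>0$. Let $T\subset\Sigma\setminus\partial K$ be the compact set of all maximum points, as $a$ varies.

Let $x\in T$ correspond to $a$. The region
\[
\{(\xi,t)\in Q:\ |\xi|<r_0,\ t<\psi(\xi)-\lambda|\xi-a|^2-m_a\}
\]
is connected, misses $\Sigma$, and meets $E$. It is therefore contained in $E$. Its upper boundary is a $C^1$ graph through $x$. Hence, near $x$, the set $E$ is the subgraph of a $C^2$ function $f$, and $w=\psi-f$ as a function of $\xi$.

Suppose in addition that $\psi$ is twice differentiable at the projection $\xi$ of $x$. Then
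\[
\nabla w=2\lambda(\xi-a),\qquad D^2w\le2\lambda I .
\]
In particular $|\nabla f-\nabla\psi|\le C\lambda$, and $|\nabla f|\le2$ for large $k$. Using the equation for $f$ and Lemma \ref{graph}, we find
\begin{align*}
\tr\bigl(M(\nabla f)D^2w\bigr)&\ge\tr\bigl(M(\nabla\psi)D^2\psi\bigr)-\tr\bigl(M(\nabla f)D^2f\bigr)-C\lambda\\
&\ge\theta(\xi,f(\xi))-\theta(\xi,\psi(\xi))-C\lambda\ \ge\ -C\lambda .
\end{align*}
Together with the upper bound on $D^2w$, this gives $|D^2w|\le C\lambda$ almost everywhere on $T$.

The map
\[
x\mapsto\xi-\frac{\nabla w(\xi)}{2\lambda}
\]
is locally Lipschitz on a neighborhood of $T$ in $\Sigma$. It maps $T$ onto the ball $\{|a|\le r_0/4\}$, and its Jacobian is at most $C$ almost everywhere on $T$. By the area formula, $\HH^N(T)\ge c$, with $c>0$ independent of $k$. This contradicts Lemma \ref{contact}.

Thus $\Sigma\subset\partial K$ for large $k$. The interior of $K$ is connected, contains $E$, and does not meet $\partial E$. So it equals $E$, and $E$ is convex. \qed

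\end{document}
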